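\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\G{{\mathcal G}}
\def\K{{\mathcal C}}
\def\B{{\mathcal B}}
\def\pr{{\mathbb P}}
\def\ex{{\mathbb E}}
\def\eps{\epsilon}

\title{A short proof that the first $k$-regular subgraph is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stop the random graph process when it first contains a $k$-regular subgraph, and let $\K_k$ be the $k$-core at that moment. Gao proved that, for large $k$, asymptotically almost surely every $k$-regular subgraph then has between $(1-\eps_k)|\K_k|$ and $(1-\sigma_k)|\K_k|$ vertices, where $\eps_k\ge\sigma_k>0$ and $\eps_k\to0$ as $k\to\infty$. We give a short, self-contained proof, with $\eps_k=6k^{-1/4}$. It rests on one union bound, one double count and Tutte's factor theorem, and it uses no information about the threshold or the distribution of the $k$-core.
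\end{abstract}

\noindent AMS Mathematics subject classification: 05C80

\section{Introduction}
\label{s:intro}

Put $N=\binom n2$. The random graph process $(G_m)_{0\le m\le N}$ is obtained by listing the pairs of $[n]=\{1,\ldots,n\}$ in a uniformly random order and letting $G_m$ consist of the first $m$ of them. Thus $G_m$ is the uniform random graph $\G_{n,m}$. We write $\G(n,p)$ for the binomial random graph, and $m_k$ for the first time at which the process contains a non-empty $k$-regular subgraph.

Every such subgraph lies in the $k$-core, the largest subgraph of minimum degree at least $k$. Pittel, Spencer and Wormald~\cite{PSW} showed that the $k$-core of $\G(n,c/n)$ emerges at a constant $c_k=k+(1+o(1))\sqrt{k\log k}$. Bollob\'as, Kim and Verstra\"ete~\cite{BKV} proved that $3$-regular subgraphs appear strictly later than the $3$-core and conjectured the same for every $k\ge4$, while a non-rigorous calculation of Pretti and Weigt~\cite{PW} predicts that the two thresholds agree for $k\ge4$. The threshold for a $k$-regular subgraph is sharp, by a theorem of Letzter~\cite{L}. For large $k$ it was bounded above by $c_{k+2}$ by Pra\l at, Verstra\"ete and Wormald~\cite{PVW}, by $c_{k+1}$ by Chan and Molloy~\cite{CM}, and by $c_k+e^{-k/300}$ by Mitsche, Molloy and Pra\l at~\cite{MMP}. Anastos~\cite{A} extended the bound $c_{k+1}$ to small $k$.

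Gao~\cite{Gao} studied the size of the $k$-regular subgraphs of $G_{m_k}$. She proved that, for large $k$, they cover nearly all of the $k$-core and yet miss a positive proportion of it. Her proof, the only earlier one we know of, models the core as a random graph with a minimum degree constraint. The lower bound is a first moment calculation over degree sequences, involving asymptotic enumeration, truncated Poisson approximation and a local limit theorem. The upper bound is a second moment calculation in the configuration model. The results of~\cite{PSW} and~\cite{CM} then supply the density of the core at time $m_k$.

In this paper we prove Gao's theorem by working in the whole graph, which makes all of these tools unnecessary. For the lower bound, observe that when $c=k+o(k)$, a set of $\delta n$ vertices of $\G(n,c/n)$ induces average degree at most $\delta k+o(k)$. So it can carry a $k$-regular graph only if $\delta$ is close to $1$. For the upper bound, we take a graph in which some $k$-regular subgraph nearly fills the core, and attach stars to the core, using isolated vertices. This can be done in very many ways. It can be undone in very few, because each star has a leaf in the small set of core vertices missed by a largest $k$-regular subgraph. Hence such graphs are exponentially rare.

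Several ingredients come from earlier work. The stars are the obstruction noted in~\cite{PVW} and used in~\cite[Section 4]{Gao}: a vertex of degree $k+1$ whose neighbours all have degree $k$. Inserting many copies of a configuration and counting the ways to remove them is the method of Kesten's pattern theorem~\cite{K}, and of the theorem of McDiarmid, Steger and Welsh~\cite{MSW} on appearances in random planar graphs. The density argument is standard, and~\cite[Lemma 5.1]{Gao} applies it to very small sets. Finally, we need to know that $m_k\le(k+o(k))n/2$. This follows from~\cite{PVW} or~\cite{CM}, but we include a direct proof. It checks Tutte's condition by means of edge counts, as do those papers and~\cite{KKO}.

\section{Main Results}
\label{s:results}

The size $|H|$ of a graph $H$ is its number of vertices, and $k$-regular subgraphs are always non-empty. We write $\K_k(G)$ for the $k$-core of $G$, and identify it with its vertex set. An event holds asymptotically almost surely (a.a.s.) if its probability tends to $1$ as $n\to\infty$, with $k$ and all other constants fixed. Throughout, $n$ is large in terms of these constants.

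The two bounds on the size come from the following two theorems. The second holds at all steps of the process at once, so it can be used at the random time $m_k$.

\begin{thm}\label{t:lower}
Let $k\ge16$ and $0<c\le2k$. A.a.s.\ every $k$-regular subgraph of $\G(n,c/n)$ has at least $(k-8\sqrt k)\,n/c$ vertices.
\end{thm}

\begin{thm}\label{t:upper}
For all $k\ge3$ and $0<\alpha<1$ there is $\sigma>0$ such that a.a.s.\ the following holds for every $m$. If $G_m$ has at least $\alpha n$ isolated vertices and $|\K_k(G_m)|\ge\alpha n$, then every $k$-regular subgraph of $G_m$ misses more than $\sigma n$ vertices of $\K_k(G_m)$.
\end{thm}

To choose $c$ in Theorem~\ref{t:lower} we use a weak form of the known bounds on the threshold.

\begin{thm}\label{t:exist}
Let $k$ be sufficiently large and $c=k+5k^{3/4}$. A.a.s.\ $\G(n,c/n)$ contains a $k$-regular subgraph.
\end{thm}

Together these give Gao's main theorem~\cite[Theorem 2.6]{Gao}, with an explicit $\eps_k$.

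\begin{thm}\label{t:main}
Let $k$ be sufficiently large, and put $\eps_k=6k^{-1/4}$ and $\K_k=\K_k(G_{m_k})$. There is a constant $\sigma_k\in(0,\eps_k]$ such that a.a.s.\ every $k$-regular subgraph $H$ of $G_{m_k}$ satisfies
\[
(1-\eps_k)|\K_k|\le|H|\le(1-\sigma_k)|\K_k|.
\]
\end{thm}

They also give its counterpart at a fixed density~\cite[Theorem 2.7]{Gao}.

\begin{thm}\label{t2:main}
Let $c=c(k)>c_k$ satisfy $c=k+o(k)$ as $k\to\infty$. There are constants $\eps_k\ge\sigma_k>0$, with $\eps_k\to0$, such that the following holds for each $k\ge3$. If $G$ is $\G(n,c/n)$ or $\G_{n,\lfloor cn/2\rfloor}$, then a.a.s.\ every $k$-regular subgraph $H$ of $G$ satisfies
$(1-\eps_k)|\K_k(G)|\le|H|\le(1-\sigma_k)|\K_k(G)|$.
\end{thm}

We will use two familiar consequences of Chebyshev's inequality: for fixed $c>0$, a.a.s.\ $\G(n,c/n)$ has $cn/2+o(n)$ edges and at least $e^{-c}n/2$ isolated vertices.

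Sections~\ref{s:lower}, \ref{s:upper} and~\ref{s:exist} contain the proofs of Theorems~\ref{t:lower}, \ref{t:upper} and~\ref{t:exist}, and Section~\ref{s:main} combines them. A reader who takes the Chan--Molloy theorem as given, as is done in~\cite{Gao}, may skip Section~\ref{s:exist}.

\section{Proof of Theorem~\ref{t:lower}}
\label{s:lower}

For vertex sets $X$ and $Y$, not necessarily disjoint, let $e(X,Y)$ be the number of ordered pairs $(v,w)\in X\times Y$ such that $vw$ is an edge.

We use the Chernoff bound in the following form. If $Z$ is a sum of independent $[0,1]$-valued random variables, $\nu,x>0$ and $\ex Z\le\nu$, then
\begin{equation}\label{chernoff}
\pr(Z\ge\nu+x)\le e^x(1+x/\nu)^{-\nu-x}\le(1+x/\nu)^{-x/2}.
\end{equation}
The first step is Markov's inequality for $(1+x/\nu)^Z$, whose mean is at most $e^x$. The second follows from $\log(1+z)\ge2z/(2+z)$ for $z\ge0$.

\begin{lemma}\label{l:edges}
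Let $k\ge16$ and $0<c\le2k$. A.a.s.\ $\G(n,c/n)$ satisfies
\begin{equation}\label{edges}
e(X,Y)\le\frac{c|X||Y|}{n}+4\sqrt k\,\big(|X|+|Y|\big)\qquad\text{for all }X,Y\subseteq[n].
\end{equation}
\end{lemma}

\begin{proof}
Fix non-empty $X$ and $Y$, and put $u=|X|+|Y|$ and $y=2n/u\ge1$. Apply~\eqref{chernoff} with $Z=e(X,Y)/2$, $\nu=c|X||Y|/(2n)$ and $x=2\sqrt k\,u$. Since $\nu\le ku^2/(4n)$, we have $x/\nu\ge4y/\sqrt k$. So this pair violates~\eqref{edges} with probability at most
\[
\big(1+4y/\sqrt k\big)^{-\sqrt k\,u}\le(1+y)^{-4u}\le(16y^2)^{-u},
\]
where the first step is Bernoulli's inequality with exponent $\sqrt k/4\ge1$. There are $\binom{2n}{u}\le(ey)^u$ pairs with a given $u$, and $ey/(16y^2)\le1/(2y)$. Hence the total failure probability is at most
\[
\sum_{u=1}^{2n}\Big(\frac{u}{4n}\Big)^u\le\sum_{u\ge1}\frac{u}{2n}\,2^{-u}=\frac1n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
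If $X$ is the vertex set of a $k$-regular subgraph, then~\eqref{edges} gives $k|X|\le e(X,X)\le c|X|^2/n+8\sqrt k\,|X|$. Now divide by $|X|$.
\end{proof}

\section{Proof of Theorem~\ref{t:upper}}
\label{s:upper}

Let $t=\lfloor\sigma n\rfloor$, where $0<\sigma\le\alpha/(2k+4)$ is a constant to be chosen. Let $\B_m$ be the set of graphs $G$ on $[n]$ with $m$ edges such that $G$ has at least $\alpha n$ isolated vertices, $|\K_k(G)|\ge\alpha n$, and some $k$-regular subgraph of $G$ misses at most $t$ vertices of $\K_k(G)$. We will show that $\pr(G_m\in\B_m)\le2^{-t}$ for every $m$. The theorem then follows by a union bound, since $(N+1)2^{-t}\to0$. We may assume that $\B_m$ is non-empty, and then $m\ge k\alpha n/2\ge\alpha n$.

An \emph{extension} of $G\in\B_m$ is a graph formed as follows. Place $t$ vertex-disjoint stars $K_{1,k+1}$ on isolated vertices of $G$, and join each leaf to $k-1$ distinct vertices of $\K_k(G)$. Each star accounts for $r=k(k+1)$ new edges, and each leaf has degree exactly $k$ in the extension.

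\begin{lemma}\label{l:forward}
Every $G\in\B_m$ has at least $(an^{r+1}/t)^t$ extensions, where $a>0$ depends only on $k$ and $\alpha$.
\end{lemma}

\begin{proof}
Each star is specified by $k+2$ isolated vertices and $(k+1)(k-1)$ core vertices, which makes $r+1$ choices. Make all $(r+1)t$ choices in turn. As $(k+2)t\le\alpha n/2$, there are at least $\alpha n/2$ options each time. An extension determines the choices up to the order of the stars, of the leaves of each star, and of the core neighbours of each leaf. So it arises $t!\,D^t\le(tD)^t$ times, where $D=(k+1)!\,((k-1)!)^{k+1}$. Take $a=(\alpha/2)^{r+1}/D$.
\end{proof}

\begin{lemma}\label{l:backward}
Every graph $G'$ is an extension of at most $b^t$ members of $\B_m$, where $b=k2^{k+3}$.
\end{lemma}

\begin{proof}
We may assume that $G'$ extends some member of $\B_m$. Fix a $k$-regular subgraph $H'$ of $G'$ of maximum size, and let $U=\K_k(G')\setminus V(H')$. The set $U$ is chosen from $G'$ alone.

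Let $G$ be any member of $\B_m$ that $G'$ extends, and let $W$ be the set of the $(k+2)t$ vertices of the stars. We claim that
\begin{equation}\label{core}
\K_k(G')=\K_k(G)\cup W.
\end{equation}
The right side induces minimum degree at least $k$ in $G'$, so it lies in the left side. A vertex of $\K_k(G')$ outside the right side meets no new edge, so it has at least $k$ neighbours in $\K_k(G')\setminus W$ already in $G$. The same is true of every vertex of $\K_k(G)$. Thus $\K_k(G')\setminus W$ induces minimum degree at least $k$ in $G$, which proves~\eqref{core}.

Since $G\subseteq G'$ and $G\in\B_m$, we have $|H'|\ge|\K_k(G)|-t$. So~\eqref{core} gives $|U|\le(k+3)t$. Moreover, \emph{every star has a leaf in $U$}. Otherwise $H'$ would contain all $k+1$ leaves of some star. As these have degree $k$ in $G'$, it would contain every edge at them, and the centre would have degree $k+1$ in $H'$.

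Now record a subset of $U$ consisting of one leaf from each star, and for each recorded leaf, which of its $k$ neighbours is the centre. There are at most $2^{(k+3)t}k^t=b^t$ possible records. The record determines $W$, which consists of the centres and their neighbours in $G'$. It therefore determines $G$, which is $G'$ with all edges meeting $W$ deleted.
\end{proof}

All extensions have $m+rt$ edges. Counting the pairs $(G,G')$ by the two lemmas, and using $N/m\le n/\alpha$, we get
\[
|\B_m|\Big(\frac{an^{r+1}}{t}\Big)^t\le b^t\binom{N}{m+rt}\le b^t\Big(\frac Nm\Big)^{rt}\binom Nm\le\Big(\frac{bn^r}{\alpha^r}\Big)^t\binom Nm .
\]
Hence
\[
\pr(G_m\in\B_m)=|\B_m|\Big/\binom Nm\le\Big(\frac{b\sigma}{a\alpha^r}\Big)^t\le2^{-t},
\]
provided that we choose $\sigma\le a\alpha^r/(2b)$. This proves Theorem~\ref{t:upper}.\qed

\section{Proof of Theorem~\ref{t:exist}}
\label{s:exist}

We use Tutte's criterion for a $k$-factor, that is, a spanning $k$-regular subgraph.

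\begin{thm}[Tutte~\cite{T}]\label{t:tutte}
A graph $\Gamma$ has a $k$-factor if and only if all disjoint $S,T\subseteq V(\Gamma)$ satisfy
\begin{equation}\label{tutte}
k|S|+\sum_{v\in T}\big(d_\Gamma(v)-k\big)\ge e(S,T)+q(S,T),
\end{equation}
where $q(S,T)$ is the number of components $Q$ of $\Gamma-(S\cup T)$ for which $k|Q|+e(Q,T)$ is odd.
\end{thm}

Let $k$ be large, $c=k+5k^{3/4}$ and $\ell=k+k^{3/4}$. A.a.s.\ $\G(n,c/n)$ satisfies~\eqref{edges} and has at least $(c-1)n/2$ edges. Fix any graph $G$ with these two properties. The rest of the argument is deterministic.

\begin{lemma}\label{l:peel}
$G$ has a non-empty induced subgraph $\Gamma$ of even size and minimum degree at least $\ell-1$.
\end{lemma}

\begin{proof}
Delete vertices of current degree less than $\ell$, one at a time. Suppose that this continues for $\gamma n=\lfloor4k^{-1/4}n\rfloor$ steps, and let $Y$ be the set of vertices that then remain. By~\eqref{edges},
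\[
(c-1)n\le2\ell\gamma n+e(Y,Y)\le\big(2\ell\gamma+c(1-\gamma)^2+8\sqrt k\big)n,
\]
so $2(c-\ell)\gamma-c\gamma^2\le8\sqrt k+1$. But the left side tends to $16\sqrt k-80k^{1/4}$ as $n\to\infty$, a contradiction for large $k$. So the deletions stop at a non-empty graph of minimum degree at least $\ell$. If its size is odd, delete one more vertex.
\end{proof}

\begin{lemma}\label{l:comp}
For every $X\subseteq V(\Gamma)$, the graph $\Gamma-X$ has at most $6|X|+1$ components.
\end{lemma}

\begin{proof}
Suppose it has $\omega$ components, and let $R$ be the union of the $\lfloor\omega/2\rfloor$ smallest. Then $\lfloor\omega/2\rfloor\le|R|\le n/2$, and all neighbours of $R$ in $\Gamma$ lie in $R\cup X$. If $|R|>3|X|$, then $|R\cup X|\le\frac43|R|\le\frac23n$, and~\eqref{edges} gives
\[
k|R|\le e(R,R\cup X)\le\big(\tfrac23c+12\sqrt k\big)|R|,
\]
which is false for large $k$. So $\lfloor\omega/2\rfloor\le3|X|$.
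\end{proof}

We now check~\eqref{tutte} for $\Gamma$. Write $s=|S|$ and $t=|T|$. Lemma~\ref{l:comp} gives $q(S,T)\le7(s+t)$. This holds also when $s=t=0$, since $\Gamma$ is connected and has even size. By~\eqref{edges} and the minimum degree of $\Gamma$, it is therefore enough to show that
\[
As+Bt\ge\frac{cst}{n},\qquad\text{where}\quad A=k-4\sqrt k-7,\quad B=k^{3/4}-4\sqrt k-8.
\]
For large $k$ both $A$ and $B$ are positive. As $s+t\le n$,
\[
n(As+Bt)\ge(s+t)(As+Bt)\ge Ast+As^2+Bt^2\ge\big(A+2\sqrt{AB}\big)st .
\]
Finally, $A+2\sqrt{AB}=k+(2+o(1))k^{7/8}$ as $k\to\infty$, and this exceeds $c$. So $\Gamma$ has a $k$-factor, which proves Theorem~\ref{t:exist}.\qed

\section{Proofs of Theorems~\ref{t:main} and~\ref{t2:main}}
\label{s:main}

Let $M(c)$ be a binomial random variable with parameters $N$ and $c/n$, independent of the process. Then $G_{M(c)}$ is distributed as $\G(n,c/n)$.

\begin{prop}\label{p:all}
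Let $k>64$ and $0<c\le2k$. There is $\sigma>0$ such that a.a.s., for every $m\le M(c)$, every $k$-regular subgraph $H$ of $G_m$ satisfies
\[
\frac{k-8\sqrt k}{c}\,|\K_k(G_m)|\le|H|\le(1-\sigma)|\K_k(G_m)|.
\]
\end{prop}

\begin{proof}
Put $\beta=(k-8\sqrt k)/c$ and $\alpha=\min\{\beta,e^{-c}/2\}$. A.a.s.\ $G_{M(c)}$ has at least $\alpha n$ isolated vertices, and by Theorem~\ref{t:lower} all of its $k$-regular subgraphs have size at least $\beta n$. Both properties pass to the subgraph $G_m$. So $|H|\ge\beta n\ge\beta|\K_k(G_m)|$, and also $|\K_k(G_m)|\ge|H|\ge\alpha n$. Theorem~\ref{t:upper} now gives $|H|\le|\K_k(G_m)|-\sigma n\le(1-\sigma)|\K_k(G_m)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $c=k+5k^{3/4}$. By Theorem~\ref{t:exist}, a.a.s.\ $m_k\le M(c)$, so Proposition~\ref{p:all} applies with $m=m_k$. For large $k$ we have $(k-8\sqrt k)/c\ge1-6k^{-1/4}$. Set $\sigma_k=\min\{\sigma,\eps_k\}$.
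\end{proof}

If Theorem~\ref{t:exist} is replaced by the theorem of Chan and Molloy~\cite{CM}, one may take $c=c_{k+1}+1$ here. The same proof then gives $\eps_k=O\big(\sqrt{(\log k)/k}\,\big)$.

\begin{proof}[Proof of Theorem~\ref{t2:main}]
A.a.s.\ both $\lfloor cn/2\rfloor$ and $M(c)$ are at most $M(c+1)$. For large $k$, apply Proposition~\ref{p:all} with $c+1$ in place of $c$, and take $\eps_k=1-(k-8\sqrt k)/(c+1)$, which tends to $0$. For the finitely many remaining $k$, take $\eps_k=1$. For these values only, we quote from~\cite{PSW} that the $k$-core of $G$ a.a.s.\ has $\Omega(n)$ vertices when $c>c_k$, so that Theorem~\ref{t:upper} applies. In both cases set $\sigma_k=\min\{\sigma,\eps_k\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Anastos, On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time, arXiv:2107.03523.

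\bibitem{BKV} B. Bollob\'as, J. H. Kim and J. Verstra\"ete, Regular subgraphs of random graphs, {\em Random Structures Algorithms} 29 (2006), 1--13.

\bibitem{CM} S. O. Chan and M. Molloy, $(k+1)$-cores have $k$-factors, {\em Combin. Probab. Comput.} 21 (2012), 882--896.

\bibitem{Gao} P. Gao, The first $k$-regular subgraph is large, {\em Combin. Probab. Comput.} 23 (2014), 412--433. Numbered references are to the preprint arXiv:1303.5139.

\bibitem{K} H. Kesten, On the number of self-avoiding walks, {\em J. Math. Phys.} 4 (1963), 960--969.

\bibitem{KKO} F. Knox, D. K\"uhn and D. Osthus, Approximate Hamilton decompositions of random graphs, {\em Random Structures Algorithms} 40 (2012), 133--149.

\bibitem{L} S. Letzter, The property of having a $k$-regular subgraph has a sharp threshold, {\em Random Structures Algorithms} 42 (2013), 509--519.

\bibitem{MSW} C. McDiarmid, A. Steger and D. J. A. Welsh, Random planar graphs, {\em J. Combin. Theory Ser. B} 93 (2005), 187--205.

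\bibitem{MMP} D. Mitsche, M. Molloy and P. Pra\l at, $k$-regular subgraphs near the $k$-core threshold of a random graph, arXiv:1804.04173.

\bibitem{PSW} B. Pittel, J. Spencer and N. Wormald, Sudden emergence of a giant $k$-core in a random graph, {\em J. Combin. Theory Ser. B} 67 (1996), 111--151.

\bibitem{PVW} P. Pra\l at, J. Verstra\"ete and N. Wormald, On the threshold for $k$-regular subgraphs of random graphs, {\em Combinatorica} 31 (2011), 565--581.

\bibitem{PW} M. Pretti and M. Weigt, Sudden emergence of $q$-regular subgraphs in random graphs, {\em Europhys. Lett.} 75 (2006), 8--14.

\bibitem{T} W. T. Tutte, The factors of graphs, {\em Canad. J. Math.} 4 (1952), 314--328.

\end{thebibliography}
\end{document}
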